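# Tight Bounds on the Number of Bends in Layered Drawings with Crossing-free Subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a spanning subgraph of a graph $G$, and let the edges outside $S$ be partitioned into $k$ layers. Suppose that $G$ can be drawn so that only edges of different layers cross. *How many bends per edge are needed in such a drawing, if $S$ must be straight-line?* For every $k\ge 3$ we prove that the worst-case answer is $\Theta(c^{1-2/k})$, where $c$ is the number of connected components of $S$ and the constants are absolute. In particular, any $k$ planar graphs on the same $n$ vertices have a simultaneous embedding with $O(n^{1-2/k})$ bends per edge, and almost all $k$-tuples of paths need that many, wherever the vertices are placed. For fixed $k$, the same bound is tight for drawing graphs of thickness $k$, even if any larger constant number of layers is available.

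## 1 Introduction

When crossings cannot be avoided, one can still prescribe which edges take part in them. Angelini et al. [1] studied drawings of a graph $G$ in which a given subgraph $S$ is straight-line and uncrossed, while the other edges may bend and cross. They showed that one bend per edge suffices for every feasible instance in which $S$ is a spanning tree or a biconnected spanning subgraph, and they asked about non-connected subgraphs. Schaefer [20] proved that feasibility can be tested in polynomial time for every $S$.

The feasibility test in [1] regards each edge outside $S$ as a separate layer of an instance of *Sunflower Simultaneous Embedding with Fixed Edges* (Sunflower SEFE, see [4]). Here we study the number of bends when the layers are arbitrary: *The edges outside $S$ are partitioned into $k$ layers, and $G$ has a drawing in which only edges of different layers cross. How many bends per edge are needed in such a drawing with $S$ straight-line?*

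If $S$ has no edges, this is the simultaneous embedding problem for $k$ planar graphs. It asks what remains of Fáry's theorem for graphs of thickness $k$.

For $k=2$ the answer is a constant. Erten and Kobourov [11] obtained three bends when $S$ has no edges, and this was reduced to two [9]. For general $S$, a constant bound is due to Grilli et al. [15], and six bends suffice [13].

Much less was known for $k\ge3$. A linear number of bends always suffices, by results of Pach and Wenger [19] for edgeless $S$ and of Chan et al. [6] in general. For edgeless $S$ and fixed $k$, Durocher and Mondal [10] obtained $O(n^{1-1/\gamma})$ bends with $\gamma=2^{\lceil (k-2)/2\rceil}$; see also [18]. Gordon [14] obtained $O(n^{1-1/k})$ bends for random planar graphs. The lower bounds in [14, 19] concern point sets that are fixed in advance. When the points can be chosen, it is known that three paths may need a bend [5], but we are not aware of a lower bound that grows with $n$ for any fixed $k$.

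We determine the answer up to an absolute constant factor. Namely:

***(i)*** Every feasible instance can be drawn with $O(c^{1-2/k})$ bends per edge, where $c$ is the number of connected components of $S$ (Section 3).

***(ii)*** This is optimal for every $k\ge3$, already when $S$ has no edges and each layer is a path (Section 4). Thus two planar graphs need a constant number of bends per edge, while three paths may need $\Omega(n^{1/3})$.

***(iii)*** For fixed $\ell\ge k\ge3$, drawing an $n$-vertex graph of thickness at most $k$ on $\ell$ crossing-free layers takes $\Theta(n^{1-2/k})$ bends per edge in the worst case. Here the partition into layers may be chosen freely (Section 4.3).

The main tool for the lower bounds is Theorem 3. It says that $n$ points can be located in $k$ triangulations of linear size in only $2^{O(kn)}n^{2n}$ ways, even when the coordinates of the triangulations are free. The exponent $2$ does not depend on $k$.

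Section 2 contains definitions and the classical results we use. Section 5 lists open problems.

## 2 Preliminaries and Definitions

In a *drawing*, vertices are distinct points, and each edge is a simple polyline that contains no vertex other than its ends. Two edges share finitely many points. The *rotation* of a vertex is the cyclic order of the edge-ends around it.

A *$k$-layer instance* is a graph $G$ with a spanning subgraph $S$ and a partition of the other edges into *layers* $E_1,\dots,E_k$. Each graph $S\cup E_j$ is simple, but edges of different layers may be parallel. A drawing is *compatible* if any two crossing edges belong to different layers; in particular, $S$ is uncrossed. The instance is *feasible* if it has a compatible drawing. In a *$b$-bend compatible drawing*, $S$ is straight-line and every other edge has at most $b$ bends.

If $S$ has no edges, a compatible drawing is a *simultaneous embedding* of the graphs $G_j=(V,E_j)$. The *thickness* of a graph is the least number of planar graphs whose union it is.

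We write $\log$ for the binary logarithm. Constants hidden in the asymptotic notation are absolute unless stated otherwise. We use the following facts.

**Fact 1** (Fáry [12]). A simple plane triangulation has a straight-line drawing with the same rotations and with any prescribed face as the outer face.

**Fact 2** (Lipton and Tarjan [16]). The vertices of an $N$-vertex planar graph with nonnegative vertex weights can be partitioned into sets $A,B,Z$ such that no edge joins $A$ to $B$, each of $A$ and $B$ has at most $2/3$ of the weight, and $|Z|=O(\sqrt N)$.

**Fact 3** (Tutte [21]). There are $2^{O(L)}$ rooted plane triangulations with at most $L$ edges.

**Fact 4** (Warren [22]; in this form, [17, Section 6.2]). If $m\ge d\ge2$, then $m$ real polynomials of degree at most $\delta$ in $d$ variables take at most $(50\delta m/d)^d$ sign vectors in $\{-,0,+\}^m$.

## 3 Upper Bounds

Section 3.1 deals with simultaneous embeddings, and Section 3.2 extends the construction to every $S$.

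### 3.1 Edgeless Subgraphs

A linear order $v_1,\dots,v_h$ of a set of points is *$\beta$-ruled* if the following holds after a suitable rotation of the plane. There are continuous piecewise linear functions $f_1<\dots<f_h$ on a closed interval $I$, each with at most $\beta$ breakpoints, such that $v_j$ lies on the graph of $f_j$, over an interior point of $I$.

The next algorithm receives $k\ge2$ linear orders of $h$ vertices and places the vertices so that all the orders are ruled. It records only the approximate rank of a vertex in each order, using two digits, and shares these $2k$ digits equally between the two coordinates.

**Algorithm** DIGIT-PLACEMENT. Let $q=\lfloor h^{1/k}\rfloor$ and $s=\lceil h/q^2\rceil$.

*Step 1.* Split each order into consecutive *blocks* of $s$ vertices, the last one possibly smaller. Number the blocks from $0$. Each block number has two digits in base $q$.

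*Step 2.* For each vertex $v$, build two $k$-digit numbers $X(v)$ and $Y(v)$, starting from the most significant digit. If $k$ is odd, take the block number of $v$ in the last order, and start $X(v)$ with its high digit and $Y(v)$ with its low digit. For half of the remaining orders, append the block number of $v$ to $X(v)$. For the other half, append it to $Y(v)$.

*Step 3.* Place $v$ at $(X(v)+\delta_v,\,Y(v)+\delta_v)$, where the numbers $\delta_v\in(0,1/2)$ are distinct.

**Lemma 1.** *In this placement, each of the $k$ orders is $7h^{1-2/k}$-ruled.*

*Proof.* Let $I=[0,q^k]$. We first find a piecewise linear function $\psi$ with at most $2q^{k-2}$ breakpoints such that
$$z(v)=y(v)+2q^k\psi(x(v))$$
satisfies $z(u)<z(v)$ whenever $u$ is in an earlier block than $v$.

Suppose that both digits of the order are in $X$, after $j\le k-2$ other digits. Put $Q=q^{k-j}$. Let $\psi(x)=x-aQ$ on each interval $[aQ,(a+1)Q-1/2]$ with integer $a$, and interpolate linearly in the gaps. If $u$ is in an earlier block than $v$, then $\psi(x(v))-\psi(x(u))>1/2$. Since $|y(u)-y(v)|<q^k$, we get $z(u)<z(v)$. If both digits are in $Y$, the same argument applies after a quarter turn.

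For the last order when $k$ is odd, put $Q=q^{k-1}$ and let $\psi(x)=a$ on the same intervals. Then $z$ sorts by the high digit and then by the low digit. There are at most $2q\le2q^{k-2}$ breakpoints.

Now enclose the $z$-values of the blocks in pairwise disjoint open intervals. Consider a block $u_1,\dots,u_r$, listed in order, and its interval $J$. For each $l$, choose numbers $z_{1l}<\dots<z_{rl}$ in $J$ with $z_{ll}=z(u_l)$. The abscissae $x(u_l)$ are distinct. Let $g_i$ interpolate the points $(x(u_l),z_{il})$ linearly, and let it be constant beyond the extreme ones. Then $g_1<\dots<g_r$, and all their values lie in $J$.

Assign the function $g_i-2q^k\psi$ to $u_i$. Its graph contains $u_i$, and the functions of all the blocks are ordered as required. Each has at most $2q^{k-2}+s\le7h^{1-2/k}$ breakpoints, because $q\ge h^{1/k}/2$. ∎

The next lemma turns a ruled order into a drawing. It combines the curve around a spanning tree used in [19] with a routing similar to the uphill drawings of [10]. We allow loops, parallel edges, and a vertex at infinity, all of which are needed in Section 3.2.

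**Lemma 2.** *Let $H$ be a multigraph embedded on the sphere, with a vertex $v_0$ and $h\ge1$ other vertices. The other vertices have an order with the following property. For every placement in which this order is $\beta$-ruled, $H$ has a crossing-free drawing with the given rotations and $O(\beta+1)$ bends per edge, in which $v_0$ is at infinity and its edges end with parallel rays.*

*Proof.* Add temporary edges to make $H$ connected, and take a spanning tree. The boundary of a thin neighborhood of the tree crosses each non-tree edge twice and crosses no tree edge. Pull this curve inward so that it touches each vertex once. Orient the resulting simple closed curve $\gamma$ so that the tree is on its left. All edges leave their ends on the left of $\gamma$, and $\gamma$ splits each edge into at most three *chords*.

Follow $\gamma$ from $v_0$. This gives the order $v_1,\dots,v_h$. It also orders the *items*, which are the crossings with $\gamma$ and the edge-ends at $v_1,\dots,v_h$. Ends at the same vertex are listed as they are met by a curve running just to the left of $\gamma$. Chords on the same side do not alternate in this order. Moreover, no left chord between two items encloses an item joined to $v_0$.

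Associate each edge-end with its vertex. Associate each crossing with the last vertex before it, or with $v_1$ if it precedes $v_1$. Give each item associated with $v_j$ a *track*, namely a copy of the graph of $f_j$ translated vertically by a tiny amount. Choose the amounts so that the tracks are ordered from bottom to top like the items. They are negative for crossings before $v_1$ and positive otherwise.

Stop the track of an edge-end at $v_j$ just to the left of $v_j$, and join it to $v_j$ by a segment. Draw the left chords to the left of the strip over $I$, and the right chords to its right, as nested polylines with two bends. Draw the chords ending at $v_0$ as horizontal rays to the left.

No crossings arise, and the rotations are preserved. Each edge uses at most four tracks and three chords. ∎

**Theorem 1.** *For every $k\ge2$, any $k$ planar graphs on the same $n$ vertices have a simultaneous embedding with $O(n^{1-2/k})$ bends per edge.*

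*Proof.* Add an isolated vertex $v_0$ to each graph. Apply Lemma 1 to the $k$ orders given by Lemma 2, and draw each graph by Lemma 2. A small perturbation of the bends removes overlaps between layers. ∎

### 3.2 Arbitrary Spanning Subgraphs

We treat each component of $S$ as a single vertex of the face that contains it, and later replace that vertex by a tiny drawing of the component. The following lemma reconnects the edges.

**Lemma 3.** *Consider concentric circles of radii $1$ and $2^{12}$. Let $p_1,\dots,p_d$ be distinct points on the first and $p'_1,\dots,p'_d$ distinct points on the second, in the same cyclic order. Then the pairs $p_j,p'_j$ can be joined inside the annulus by disjoint polylines with twelve segments each.*

*Proof.* Choose polar angles $\alpha_1<\dots<\alpha_d<\alpha_1+2\pi$ and $\alpha'_1<\dots<\alpha'_d<\alpha'_1+2\pi$, all in $[0,4\pi)$. For $t=0,\dots,12$, let the $j$-th polyline visit the point with radius $2^t$ and angle $\alpha_j+t(\alpha'_j-\alpha_j)/12$.

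Along each segment the angle changes by less than $\pi/3$, so the radius increases strictly. Take two segments between the same two circles. The difference of their angles, as a function of the radius, starts and ends in $(0,2\pi)$. If the segments met, they would cross exactly once, and this difference would end outside that interval. ∎

Fix a compatible drawing of the instance. A bounded face $f$ of $S$ has a *parent*, which is the component of $S$ containing its outer boundary. The other components on the boundary of a face are its *children*. Every edge outside $S$ lies in a single face.

**Algorithm** LAYERED-DRAWING.

*Step 1.* Consider each component $K$ of $S$ as a plane graph by itself, and put a *hub* in each of its faces. Replace every end of a layer edge at $K$ by a *stub*: a path of length two to the hub of the face that this end enters, in the same position of the rotation.

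The result is a simple plane graph. Extend it to a triangulation, adding vertices if necessary. Draw it by Fact 1 so that the hub of the outer face of $K$ is the unique topmost vertex, and delete the elements added for the triangulation. Cut the stubs of this hub just below it, and continue them vertically upward to a circle that encloses the drawing.

*Step 2.* For each face $f$ of $S$, view the plane as a sphere and contract each component of the complement of $f$ to a point. The edges of $E_j$ in $f$ form an embedded multigraph $H_{f,j}$. Its vertices are the children of $f$ and a vertex $v_0$ for the parent. If there is no parent, or no child, add an isolated vertex in its place.

Draw $H_{f,1},\dots,H_{f,k}$ on common points by Lemmas 1 and 2. Cut their rays at a circle enclosing everything else.

*Step 3.* Process the faces from the innermost ones outward. In the drawing made for $f$, erase a small disc around each child $K$. Put in it a concentric copy of the completed drawing of $K$, with radius smaller by a factor $2^{12}$. Connect the edges of each layer by Lemma 3. If $f$ is bounded, insert the result in the same way into a small disc around the corresponding hub of its parent.

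**Theorem 2.** *Let $k\ge2$. Every feasible $k$-layer instance in which $S$ has $c$ connected components has an $O(c^{1-2/k})$-bend compatible drawing.*

*Proof.* Apply Algorithm LAYERED-DRAWING.

*Correctness.* Each component of $S$ is drawn straight-line in Step 1 and is afterward only scaled and translated. Choose each erased disc so small that it meets only segments ending at its center. Steps 1 and 2 preserve rotations. Hence, in each application of Lemma 3, the edges of a layer reach both circles in the order in which they leave the corresponding boundary of $f$ in the given drawing. The annuli contain no part of $S$. Thus $S$ is uncrossed and no layer crosses itself. A small perturbation removes overlaps between layers.

*Number of bends.* A face has at most $c$ children, so an edge receives $O(c^{1-2/k})$ bends in Step 2. Each of its two ends then passes through one annulus and one stub, which adds $O(1)$ bends. ∎

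## 4 Lower Bounds

We show that few tuples of graphs can be drawn with few bends. If a layer has about $b$ bends per edge, then $O(n)$ segments divide the plane into zones containing $O(b)$ vertices each. Once the zone of every vertex is known, an edge can be described with $\log b+O(1)$ bits on average. The main task is to describe the zones of a vertex in all $k$ layers together with $2\log n+O(k)$ bits.

Section 4.1 constructs the zones, Section 4.2 carries out this task, and Section 4.3 derives the bounds. A *triangle* of a plane triangulation always means an inner face.

### 4.1 Labeling Triangles

Given integer labels $g$ on the triangles of a triangulation, the *cost* of an inner edge between triangles $\tau$ and $\tau'$ is $\log(1+|g(\tau)-g(\tau')|)$. The following is a weighted form of the separator numbering used for graph compression in [3].

**Lemma 4.** *Suppose that the triangles have weights in $[1,t/3]$, with sum $W$. They can be labeled by positive integers not exceeding $\max\{1,3W/t\}$ so that each label has total weight at most $t$ and the total cost is $O(W/\sqrt t)$.*

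*Proof.* Consider a set of triangles of weight $w>t$. Apply Fact 2 to the subgraph that it induces in the dual graph. Add the separator vertices one by one to the lighter side. Each side ends with weight between $w/3$ and $2w/3$. Since the dual has maximum degree three, $O(\sqrt w)$ edges join the two sides.

Split recursively until all sets have weight at most $t$, and number the final sets from left to right in the recursion tree. A set of weight $w>t$ receives at most $3w/t$ consecutive labels. So the edges cut when it is split have total cost $O(\sqrt w\log(3w/t))$.

The sets with weight in $(t(3/2)^j,\,t(3/2)^{j+1}]$ are pairwise disjoint. Together they contribute $O\big((W/\sqrt t)(j+1)(2/3)^{j/2}\big)$. Summing over $j\ge0$ proves the lemma. ∎

### 4.2 Locating Points in Several Triangulations

Let $U$ be the open unit square. Fix a triangle $\Delta$ that contains $U$ and has no vertical side. Let $T_1,\dots,T_k$ be combinatorial rooted plane triangulations with at most $L$ edges each, where $L\ge n$.

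A *realization* consists of a straight-line plane drawing of each $T_j$ with outer boundary $\Delta$, together with points $p_1,\dots,p_n\in U$ lying on no edge. Its *table* lists, for all $v$ and $j$, the triangle of $T_j$ that contains $p_v$.

We bound the number of tables by giving a random process that outputs each table with large probability. For every point, the process guesses a decreasing sequence of trapezoids that contain it. The trapezoids come from random sampling, as in Clarkson and Shor [8]. To avoid losing a constant factor at every level, we keep track of the crossings inside each trapezoid, an idea from Chazelle's hierarchical cuttings [7].

**Trapezoids.** Fix a realization. The *line* of an edge is its supporting line. We also use the lines $y=0$ and $y=1$. A small perturbation, which keeps the table, ensures that no edge is vertical and that no $p_v$ lies on a line or is vertically aligned with a crossing of two lines.

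A *trapezoid* is a nonempty open subset of $U$ bounded by a bottom line, a top line, and two vertical sides, which may have length zero. Each vertical side has abscissa $0$, $1$, or that of a crossing of two lines. Thus a trapezoid has a *name* that mentions at most six edges.

For a trapezoid $P$, let $E(P)$ be the set of edges of $T_1,\dots,T_k$ that meet $P$, and put $N(P)=|E(P)|$. Let $X(P)$ be the number of pairs in $E(P)$ whose lines cross at a point of $P$.

A set $R$ of edges subdivides $P$ as follows. Draw the lines of $R\cap E(P)$. Take every point of $P$ where two of them cross, and every point where one of them meets the top or bottom of $P$. From each such point, extend vertical *walls* inside $P$ as far as the next drawn line or the boundary. The resulting open pieces are the *children* of $P$.

The top and bottom of a child lie on two of $N(P)+2$ lines. Each of its vertical sides lies on a side of $P$ or is aligned with a crossing of two of these lines. So there are at most $(N(P)+2)^6$ possible children over all choices of $R$.

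**Weights.** For $i\ge0$, put
$$a_i=9^i,\qquad \rho_i=27^{-i},\qquad \sigma_i=3^{-i}.$$
Let $R_i$ and $Q_i$ be random sets containing each edge with probability $\rho_i$ and $\sigma_i$, respectively, all choices being independent. We use $R_i$ to subdivide trapezoids and $Q_i$ to estimate their weights. Define
$$\Phi_i(P)=X(P)+a_iN(P)+a_i^2,\qquad 
\widehat\Phi_i(P)=\frac{\widehat X(P)}{\sigma_i^2}+\frac{a_i\widehat N(P)}{\sigma_i}+a_i^2,$$
where $\widehat N$ and $\widehat X$ are defined like $N$ and $X$, using only the edges of $Q_i$. Clearly $\mathbb E\,\widehat\Phi_i(P)=\Phi_i(P)$.

**Lemma 5.** *Let $P$ be a fixed trapezoid, and let $P'$ range over its children under $R_i$. Then:*

*(a)* $\ \mathbb E\sum_{P'}\Phi_i(P')\le(1+7\cdot3^{-i})\,\Phi_{i+1}(P)$;

*(b)* $\ \mathbb E\max_{P'}(N(P')+2)^{12}=O\big(\rho_i^{-12}(N(P)+2)^6\big)$;

*(c)* $\ \mathbb E\ln\big(\Phi_i(P)/\widehat\Phi_i(P)\big)\le8\cdot3^{-i}\big(1+2\ln(N(P)+2)\big)$.

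*Proof.* We omit the index $i$ and the argument $P$.

(a) Suppose that $N_R$ lines are drawn and $X_R$ pairs of them cross in $P$. They form at most $1+N_R+X_R$ cells, and there are at most $2N_R+2X_R$ walls. So the expected number of children is at most $1+3\rho N+3\rho^2X$.

The line of an edge of $E(P)$ passes from one child to another only at a drawn line or at a wall. The expected total number of passages at drawn lines is at most $2\rho X$. A wall stops at the first drawn line. Hence, conditioned on the sampling of the one or two edges that create it, it crosses at most $1/\rho$ lines in expectation. It follows that
$$\mathbb E\sum N(P')\le N+2\rho X+(2\rho N+2\rho^2X)/\rho=3N+4\rho X.$$
Also $\sum X(P')\le X$. Since $a\rho=3^{-i}\le1$, we obtain
$$\mathbb E\sum\Phi_i(P')\le X+a(3N+4\rho X)+a^2(1+3\rho N+3\rho^2X)\le(1+7a\rho)X+6aN+a^2 .$$
This proves (a), because $a_{i+1}=9a$.

(b) A trapezoid $P'\subseteq P$ can be a child only if no edge of $E(P')$ is in $R_i$. Thus $\Pr[\max N(P')\ge x]\le(N+2)^6e^{-\rho x}$. Integration gives $\mathbb E\max N(P')^{12}\le12!\,\rho^{-12}(N+2)^6$.

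(c) Each pair counted by $X$ shares an edge with at most $2N$ other such pairs. Therefore
$$\operatorname{Var}\widehat\Phi\le2\left(\frac X{\sigma^2}+\frac{2XN}\sigma+\frac{a^2N}\sigma\right)\le\frac{2\Phi^2}{a\sigma}.$$
The last step uses $a\sigma=3^i\ge1$ and $\Phi^2\ge2(a^2X+aXN+a^3N)$.

The ratio $r=\widehat\Phi/\Phi$ has mean $1$ and satisfies $r\ge a^2/\Phi\ge(N+2)^{-2}$. We have
$$-\ln r\le(1-r)+4\big(1+2\ln(N+2)\big)(1-r)^2 .$$
For $r\ge1/2$ this follows from $-\ln r\le(1-r)+(1-r)^2$. For $r<1/2$ it follows from the lower bound on $r$. Taking expectations proves (c). ∎

**Regions.** For each $i\ge1$, apply Lemma 4 to every $T_j$ with unit weights and $t=9^i$. Call the label classes *$i$-regions*. The $0$-regions are the single triangles. Regions depend only on the combinatorial triangulations and need not be connected. Each $i$-region has at most $9^i$ triangles. The set $B_i$ of inner edges that separate two $i$-regions has size $O(kL\,3^{-i})$.

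**Questions.** The process knows the combinatorial triangulations, the regions, and the samples, but no coordinates. It obtains geometric information by guessing the answers to *questions*. Each question is a first-order statement over the reals about the endpoints of $O(1)$ edges, taken from a fixed finite list of forms.

To *ask* a list of questions means to choose uniformly at random one of the answer vectors that occur in some realization. By quantifier elimination, each question is decided by the signs of $O(1)$ polynomials of degree $O(1)$. By Fact 4, a list of $M$ questions involving $d\ge1$ coordinates has at most $(C(1+M/d))^d$ answer vectors, for an absolute constant $C$. For every $\lambda>0$ we have $1+M/d\le(1+\lambda)(1+M/(\lambda d))$. Hence
$$\ln(\text{number of answer vectors})\le d\ln\big(C(1+\lambda)\big)+M/\lambda. \tag{1}$$
This also holds for $d=0$.

**Algorithm** GUESS-TABLE. Let $h$ be the least integer with $9^h\ge kL$, and draw the samples $R_i,Q_i$ for $0\le i<h$. For each $v\in\{1,\dots,n\}$, maintain the name of a trapezoid $P(v)$ and a list $\Lambda(v)$ of triangles. Initially $P(v)=U$ and $\Lambda(v)$ contains all triangles.

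For $i=h-1,\dots,0$, perform the following steps. In each step, the questions for all $v$ are asked together as one list.

*Step 1.* For each side $e\in R_i\cup Q_i$ of a triangle in $\Lambda(v)$, ask whether $e$ meets $P(v)$. Let $R(v)\subseteq R_i$ and $Q(v)\subseteq Q_i$ be the sets of edges with a positive answer.

*Step 2.* Form all *candidate* names for a child from the lines of $R(v)$ and the sides of $P(v)$. For all candidates $P',P''$, ask:

- whether $P'$ is a trapezoid contained in $P(v)$, and whether $P'\subseteq P''$;
- for each $e\in R(v)$, whether the line of $e$ meets $P'$;
- for all $e,e'\in Q(v)$, whether $e$ meets $P'$, and whether their lines cross in $P'$.

The children of $P(v)$ are the maximal candidates inside $P(v)$ that avoid the lines of $R(v)$. So the answers determine the children and their weights $\widehat\Phi_i$. Keep the lexicographically first name of each child.

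*Step 3.* Independently for each $v$, replace $P(v)$ by one of its children, chosen with probability proportional to $\widehat\Phi_i$.

*Step 4.* Consider each $i$-region that contains a triangle of $\Lambda(v)$. For each of its boundary edges, ask whether it meets $P(v)$, and whether it crosses the downward ray from the centroid of $P(v)$. For the latter question, an edge includes only its left endpoint. Select the region if some boundary edge meets $P(v)$ or the number of ray crossings is odd. Replace $\Lambda(v)$ by the list of triangles in the selected regions.

At the end, if every $\Lambda(v)$ contains exactly one triangle of each $T_j$, output these triangles. If this fails, or if wrong guesses make some step impossible, stop without output.

**Theorem 3.** *Let $T_1,\dots,T_k$ have at most $L$ edges each, where $L\ge n$. Their realizations with $n$ points have at most $2^{O(kL)}L^{2n}$ distinct tables.*

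*Proof.* Fix a realization, perturbed as above. We show that Algorithm GUESS-TABLE outputs its table with probability at least $2^{-O(kL)}L^{-2n}$. The algorithm does not depend on the realization, so this proves the theorem.

Put $P_h(v)=U$. Let $P_i(v)$ be the child of $P_{i+1}(v)$ under $R_i$ that contains $p_v$, and write $N_i(v)=N(P_i(v))$. A run is *faithful* if all its answers are true in the fixed realization and Step 3 always chooses $P_i(v)$. Let $\pi$ be the probability of the faithful run, given the samples. All expectations below are over the samples.

*Correctness.* In the faithful run, $\Lambda(v)$ always contains every triangle that meets $P(v)$. This holds initially. If it holds at the start of an iteration, then Step 1 finds all sampled edges that meet $P(v)$, and Step 2 finds the true children and weights. Step 4 then selects exactly the $i$-regions that meet $P_i(v)$. Indeed, if $P_i(v)$ misses the boundary of a region, it lies wholly inside or wholly outside the region, and the parity test decides which.

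The set $R_0$ contains all edges, so $P_0(v)$ meets no edge. Hence the faithful run outputs the required table.

*Size of the lists.* If a trapezoid meets two or more triangles of $T_j$, it meets a side of each of them. So at most $2N_i(v)+k$ triangles meet $P_i(v)$, and after iteration $i$,
$$|\Lambda(v)|\le(2N_i(v)+k)\,9^i. \tag{2}$$
This also holds initially, with $i=h$.

Put $\mu_i=\mathbb E\,(N_i(v)+2)^{12}$. Lemma 5(b) and the Cauchy–Schwarz inequality give $\ln\mu_i\le O(i+1)+\frac12\ln\mu_{i+1}$. Since $\ln\mu_h=O(h+1)$, it follows that
$$\ln\mu_i=O(i+1)\qquad\text{and hence}\qquad\mathbb E\ln(N_i(v)+2)=O(i+1). \tag{3}$$

*Probability of true answers.* Apart from the fixed sides of $\Delta$ and $U$, the questions of iteration $i$ involve only edges of
$$R_i\cup\dots\cup R_{h-1}\cup Q_i\cup B_i .$$
So the number $d$ of coordinates involved satisfies $\mathbb E\,d=O(kL\,3^{-i})$. By (2), each of the three lists of this iteration has length
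$$M=O\Big(k\,81^i\sum_v(N_{i+1}(v)+2)^{12}\Big).$$
By (3) and $n\le L$, we have $\mathbb E\,M\le kL\,e^{A(i+1)}$ for an absolute constant $A$.

Apply (1) with $\lambda=3^ie^{A(i+1)}$. The answers of iteration $i$ contribute $O(kL(i+1)3^{-i})$ to $\mathbb E[-\ln\pi]$. Over all iterations, this sums to $O(kL)$.

*Probability of the correct children.* For a given $v$, Step 3 of iteration $i$ contributes
$$\mathbb E\ln\sum_{P'}\widehat\Phi_i(P')-\mathbb E\ln\widehat\Phi_i(P_i(v)),$$
where $P'$ ranges over the children of $P_{i+1}(v)$.

The samples $R_i$ and $Q_i$ are independent of $P_{i+1}(v)$. By Jensen's inequality and Lemma 5(a), the first expectation is at most $\mathbb E\ln\Phi_{i+1}(P_{i+1}(v))+7\cdot3^{-i}$.

The sample $Q_i$ is also independent of $P_i(v)$. By Lemma 5(c) and (3), the second expectation is at least $\mathbb E\ln\Phi_i(P_i(v))-O((i+1)3^{-i})$.

The sum over $i$ telescopes. Since $\Phi_0\ge1$, it is at most $\ln\Phi_h(U)+O(1)=2\ln(kL)+O(1)$.

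Adding all contributions gives
$$\mathbb E[-\ln\pi]\le2n\ln(kL)+O(n)+O(kL)=2n\ln L+O(kL).$$
By Jensen's inequality, $\mathbb E\,\pi\ge2^{-O(kL)}L^{-2n}$. ∎

### 4.3 Counting Drawings with Few Bends

We now encode a simultaneous embedding by one small triangulation per layer, a table, and a short description of each edge.

**Theorem 4.** *Let $b,D\ge1$. Consider the $k$-tuples of graphs on $\{1,\dots,n\}$ in which each graph has maximum degree at most $D$ and there are at most $m$ edges in total. At most*
$$2^{O(Dkn)}\,n^{2n}\,b^{m}$$
*of these tuples have a simultaneous embedding in which each graph has at most $(b-1)n$ bends in total.*

*Proof.* Take such an embedding of $G_1,\dots,G_k$. Scale it into $U$, and perturb the vertices and bends into general position.

*Zones.* Extend the drawing of $G_j$ to a straight-line triangulation $F_j$ of $\Delta$. Its vertices are the corners of $\Delta$, the $n$ vertices, and the bends of $G_j$. It has at most $2bn+1$ triangles.

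For each vertex $v$, choose a generic point $p_v$ so close to $v$ that, in every $F_j$, it lies in a triangle incident to $v$. A triangle contains at most three of these points. Give each triangle weight $1$, plus $b$ for each point in it. The weights are at most $4b$, and their sum in $F_j$ is at most $4bn$.

Apply Lemma 4 to $F_j$ with $t=12b^2$. We obtain labels in $\{1,\dots,n\}$ with total cost $O(n)$. Let $g_j(v)$ be the label of the triangle containing $p_v$. At most $12b$ vertices have the same value of $g_j$.

*Encoding the labels.* Mark the edges of $F_j$ that separate different labels. Each has cost at least $1$, so there are $O(n)$ of them. Extend the marked edges to a straight-line triangulation $T_j$ of $\Delta$, using only their endpoints and the corners. Then $T_j$ has $O(n)$ edges, and each of its triangles inherits a single label.

By Fact 3, $T_j$ can be described combinatorially with $O(n)$ bits. An integer $z$ has a prefix-free code of length $O(1+\log(1+|z|))$. So $O(n)$ further bits describe one label and the differences across all inner edges of $T_j$, and hence all its labels.

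The values $g_j(v)$ are now determined by the table of $p_1,\dots,p_n$ in $T_1,\dots,T_k$. By Theorem 3, there are at most $2^{O(kn)}n^{2n}$ possibilities for $(g_1,\dots,g_k)$ altogether.

*Encoding the edges.* For an inner vertex $x$ of $F_j$, let $s(x)$ be the total cost of the edges of $F_j$ at $x$. Then $\sum_xs(x)=O(n)$. The function $z\mapsto\log(1+|z|)$ is subadditive. Hence the difference $z$ between the labels of any two triangles at $x$ satisfies $\log(1+|z|)\le s(x)$.

Let $uv$ be an edge of $G_j$ with bends $x_1,\dots,x_r$. Consecutive points of $u,x_1,\dots,x_r,v$ lie on a common triangle, so
$$\log(1+|g_j(u)-g_j(v)|)\le s(u)+s(x_1)+\dots+s(x_r)+s(v).$$
A bend belongs to one edge, and a vertex to at most $D$ edges. So the left-hand sides sum to $O(Dn)$ over the edges of $G_j$.

For each vertex $u$, write down the differences $g_j(v)-g_j(u)$ for its neighbors $v>u$ in $G_j$. This takes $O(Dn)$ bits per graph. Given these lists and $g_j$, at most $12b$ choices remain for the other end of each edge. Since $m\le Dkn$, the bound follows. ∎

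**Theorem 5.** *There is an absolute constant $\varepsilon>0$ such that the following holds for all $k\ge3$ and $n\ge2$. Choose $k$ Hamiltonian paths on $\{1,\dots,n\}$ independently and uniformly at random. With probability at least $1-2^{-kn}$, in every simultaneous embedding of these paths, some path has more than $(\varepsilon n^{1-2/k}-1)\,n$ bends.*

*Proof.* Put $b=\varepsilon n^{1-2/k}$. If $b<1$, there is nothing to prove. Otherwise apply Theorem 4 with $D=2$ and $m=kn$. For an absolute constant $C_0$, the number of tuples that violate the conclusion is at most
$$C_0^{kn}\,n^{2n}\,b^{kn}=(C_0\varepsilon n)^{kn}.$$
There are $(n!/2)^k\ge(n/e)^{kn}$ tuples in all. Take $\varepsilon=1/(2eC_0)$. ∎

The paths in Theorem 5 form a feasible instance in which $S$ has $n$ components. Together with Theorem 2, this gives the main result.

**Corollary 1.** *For every $k\ge3$, the number of bends per edge needed in the worst case by feasible $k$-layer instances in which $S$ has $c$ components is $\Theta(c^{1-2/k})$, with absolute constants. In particular, the worst case for simultaneous embeddings of $k$ planar graphs on $n$ vertices is $\Theta(n^{1-2/k})$.*

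Neither a different partition of the edges nor additional layers can reduce the exponent.

**Corollary 2.** *Fix $\ell\ge k\ge3$. Every $n$-vertex graph of thickness at most $k$ can be drawn on $\ell$ crossing-free layers with $O(n^{1-2/k})$ bends per edge. Some such graphs, of maximum degree at most $2k$, have an edge with $\Omega(n^{1-2/k})$ bends in every drawing on $\ell$ crossing-free layers. The constant in the lower bound depends on $k$ and $\ell$.*

*Proof.* The upper bound is Theorem 1. For the lower bound, consider the simple graphs that are unions of $k$ Hamiltonian paths. Each has at most $kn$ edges, so it arises from at most $2^{k^2n}$ tuples of paths. Thus there are at least $2^{-k^2n}(n/e)^{kn}$ such graphs.

Suppose that all of them can be drawn on $\ell$ layers with at most $\beta$ bends per edge. Each layer then has at most $3\beta n$ bends. By Theorem 4,
$$2^{-k^2n}(n/e)^{kn}\le2^{O(k\ell n)}\,n^{2n}\,(3\beta+1)^{kn}.$$
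Taking $kn$-th roots gives $\beta=\Omega(n^{1-2/k})$. ∎

## 5 Conclusions and Open Problems

We determined how many bends per edge are needed to draw $k\ge3$ crossing-free layers together with a straight-line crossing-free subgraph. The worst case depends only on $k$ and on the number of components of the subgraph. It is attained by paths on a set of isolated vertices.

Algorithm LAYERED-DRAWING shrinks nested components repeatedly, so its drawings may have very large area.

**Open Problem 1.** Can the bound of Theorem 2 be achieved on a grid of polynomial area for every $S$?

The lower bound is proved by counting and does not identify a hard instance.

**Open Problem 2.** Construct three explicit paths on $n$ vertices that need $\Omega(n^{1/3})$ bends on some edge in every simultaneous embedding.

Finally, Corollary 2 keeps the number of available layers constant.

**Open Problem 3.** For graphs of fixed thickness $k\ge3$, what is the optimal trade-off between bends and layers when the number of layers grows with $n$?

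## References

1. P. Angelini, C. Binucci, G. Da Lozzo, W. Didimo, L. Grilli, F. Montecchiani, M. Patrignani, I. G. Tollis. Algorithms and bounds for drawing non-planar graphs with crossing-free subgraphs. arXiv:1308.6706 (2013).
2. J. Barát, J. Matoušek, D. R. Wood. Bounded-degree graphs have arbitrarily large geometric thickness. *Electron. J. Combin.* 13 (2006).
3. D. K. Blandford, G. E. Blelloch, I. A. Kash. Compact representations of separable graphs. *SODA* (2003).
4. T. Bläsius, S. G. Kobourov, I. Rutter. Simultaneous embedding of planar graphs. In *Handbook of Graph Drawing and Visualization* (2013). arXiv:1204.5853.
5. P. Brass, E. Cenek, C. A. Duncan, A. Efrat, C. Erten, D. Ismailescu, S. G. Kobourov, A. Lubiw, J. S. B. Mitchell. On simultaneous planar graph embeddings. *Comput. Geom.* 36 (2007).
6. T. M. Chan, F. Frati, C. Gutwenger, A. Lubiw, P. Mutzel, M. Schaefer. Drawing partially embedded and simultaneously planar graphs. *J. Graph Algorithms Appl.* 19 (2015).
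7. B. Chazelle. Cutting hyperplanes for divide-and-conquer. *Discrete Comput. Geom.* 9 (1993).
8. K. L. Clarkson, P. W. Shor. Applications of random sampling in computational geometry, II. *Discrete Comput. Geom.* 4 (1989).
9. E. Di Giacomo, G. Liotta. Simultaneous embedding of outerplanar graphs, paths, and cycles. *Int. J. Comput. Geom. Appl.* 17 (2007).
10. S. Durocher, D. Mondal. Relating graph thickness to planar layers and bend complexity. *SIAM J. Discrete Math.* 32 (2018).
11. C. Erten, S. G. Kobourov. Simultaneous embedding of planar graphs with few bends. *J. Graph Algorithms Appl.* 9 (2005).
12. I. Fáry. On straight line representation of planar graphs. *Acta Sci. Math. (Szeged)* 11 (1948).
13. F. Frati, M. Hoffmann, V. Kusters. Simultaneous embeddings with few bends and crossings. *Graph Drawing* (2015).
14. T. Gordon. Simultaneous embeddings with vertices mapping to pre-specified points. *COCOON* (2012).
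15. L. Grilli, S.-H. Hong, J. Kratochvíl, I. Rutter. Drawing simultaneously embedded graphs with few bends. *Graph Drawing* (2014).
16. R. J. Lipton, R. E. Tarjan. A separator theorem for planar graphs. *SIAM J. Appl. Math.* 36 (1979).
17. J. Matoušek. *Lectures on Discrete Geometry.* Springer (2002).
18. D. Mondal. Simultaneous embedding of colored graphs. *Graphs Combin.* 37 (2021).
19. J. Pach, R. Wenger. Embedding planar graphs at fixed vertex locations. *Graphs Combin.* 17 (2001).
20. M. Schaefer. Picking planar edges; or, drawing a graph with a planar subgraph. *Graph Drawing* (2014). arXiv:1311.6839.
21. W. T. Tutte. A census of planar triangulations. *Canad. J. Math.* 14 (1962).
22. H. E. Warren. Lower bounds for approximation by nonlinear manifolds. *Trans. Amer. Math. Soc.* 133 (1968).
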